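# Incommensurate massless phase in a triangular Ising antiferromagnet with anisotropic second-neighbour ferromagnetic interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Kitatani–Oguchi model with infinitely strong first-neighbour antiferromagnetic coupling and arbitrary reduced second-neighbour coupling $K>0$. It is mapped exactly onto a square-lattice solid-on-solid model with first-neighbour interactions only. We prove that there is no first-order transition, and that the system is massless whenever the density $\rho$ of frustrated bonds along the distinguished axis differs from $1/3$: long-range order is absent, and energy correlations cannot decay with an exponent larger than two. We further prove that $\rho=1/3-0.160\ldots K+o(K)$ for small $K$, while $\rho=1/3$ for $K\ge0.6$. Thus a massless phase exists and is incommensurate, contrary to the prevailing six-state clock description. For finite first-neighbour coupling we show that high-temperature correlations are also incommensurate, but we do not prove that the massless phase survives there.

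## I. Introduction

Two-dimensional models with discrete spins may pass through a massless phase on their way from disorder to order. The standard example is the six-state clock model, where this phase is bounded by two Kosterlitz–Thouless (KT) transitions [1,2]. The triangular Ising antiferromagnet has a critical ground-state ensemble [3], described by a height field [4]. With isotropic ferromagnetic second-neighbour bonds it is believed to behave like the clock model [4,5].

Kitatani and Oguchi [6] retained the second-neighbour bonds along only two of the three directions, and the nature of the resulting model has been disputed. Their transfer-matrix data and later simulations [7] favoured the clock picture, whereas a cluster approximation [8] gave an incommensurate phase. De Queiroz and Domany [9], using strips up to 15 sites wide, found limited evidence for a massless phase. It was strongest when the first-neighbour coupling dominates, and they left open the possibility that no such phase exists. Noh and Kim [10] rewrote the limit of infinite first-neighbour coupling in terms of domain walls with an adjustable fugacity. They solved the case of one second-neighbour direction and treated that of two numerically. The most detailed study is by Otsuka, Okabe and Nomura [11], on strips up to 24 sites wide. They concluded that the model is of six-state clock type and that nothing stabilises an incommensurate phase.

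Rigorous results exist for related systems. Giuliani, Mastropietro and Toninelli [12] obtained sharp asymptotics for bond and height correlations of interacting dimers. Their method requires a small interaction and does not reach the correlator that corresponds to the Ising spin. Recent scaling limits throughout the rough phase [13] concern discrete Gaussian models with square symmetry.

Here we treat the Kitatani–Oguchi model at infinite first-neighbour coupling, for every value of the remaining coupling. The key observation is that the second-neighbour bonds, which cross one another on the original lattice, become a planar first-neighbour interaction between the *positions* of frustrated bonds. This allows us to use Sheffield's theory of planar random surfaces [14]. We then compute the density of frustrated bonds at weak coupling by comparison with a solvable model, and bound it at all couplings. A high-temperature expansion gives information at finite first-neighbour coupling.

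## II. Phase Diagram

Sites are ${\bf r}=(x,t)$, with row index $t\in\mathbb Z$ and $x\in\mathbb Z+t/2$. Let ${\bf e}_0=(1,0)$, ${\bf e}_1=(-\frac12,1)$ and ${\bf e}_2=(-\frac12,-1)$. The Boltzmann weight is

$$\exp\Big[K_{nn}\sum_{\bf r}\sum_{j=0}^2\sigma_{\bf r}\sigma_{{\bf r}+{\bf e}_j}+K\sum_{\bf r}\sum_{j=1}^2\sigma_{\bf r}\sigma_{{\bf r}+{\bf e}_0-{\bf e}_j}\Big],\tag{1}$$

with $K_{nn}<0<K$. We write $R=K_{nn}/K$, $w=e^{-4K}$ and $s=1-w$.

Except in Sec. VII we take $R=-\infty$ at finite $K$. Every triangle then contains exactly one *frustrated* bond, joining equal spins. Let $\rho_j$ be the probability that a bond along ${\bf e}_j$ is frustrated, so that $\rho_0+\rho_1+\rho_2=1$, and put $\rho=\rho_0$. The commensurate three-sublattice structure has $\rho=1/3$.

An *equilibrium state* is a translation-invariant measure $\mu$ that maximises

$$\Phi_K(\mu)=S(\mu)-2K\,b(\mu).\tag{2}$$

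Here $S$ is the entropy per site and $b$ is the number of broken second-neighbour bonds per site. The maximum is denoted $f(K)$. We use the standard facts [15] that $S$ is affine and upper semicontinuous, that equilibrium states are Gibbs states, and that their ergodic components are equilibrium states. Semicontinuity also shows that any limit of translation-invariant Gibbs states as $K_{nn}\to-\infty$ is an equilibrium state.

Let $C({\bf r})$ be the covariance of the bond energies $\sigma_0\sigma_{{\bf e}_1}$ and $\sigma_{\bf r}\sigma_{{\bf r}+{\bf e}_1}$.

**Theorem 1.** *Let $R=-\infty$ and $K>0$.*

*(a) All equilibrium states give the same average to each local observable that is even under spin reversal. These averages, including $\rho(K)$ and the energy, are continuous in $K$. Moreover $1/5<\rho(K)<1$.*

*(b) If $\rho(K)\ne1/3$, the equilibrium state is unique and is a pure phase. In particular $\langle\sigma_0\sigma_{\bf r}\rangle$ and $C({\bf r})$ tend to zero at large distance. Nevertheless*

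$$\sum_{\bf r}|C({\bf r})|\ln(2+|{\bf r}|)=\infty.\tag{3}$$

*(c) As $K\to0$,*

$$\rho(K)=\frac13-\Big(\frac4{\pi^2}-\frac4{3\sqrt3\,\pi}\Big)K+o(K).\tag{4}$$

*(d) For $K\ge0.6$, $\rho(K)=1/3$. For large $K$ there is long-range order: $\inf_j\langle\sigma_{(0,0)}\sigma_{(3j,0)}\rangle\to1$ as $K\to\infty$.*

Equation (3) excludes any decay $O(|{\bf r}|^{-2-\varepsilon})$, so the correlation length is infinite. This is what we mean by massless.

The couplings with $\rho\ne1/3$ therefore form an open set of massless states, containing an interval $(0,K_0)$. Its supremum $K_c\le0.6$ is a continuous lock-in transition, at which $\rho$ is not analytic. No other rational density can give an ordered phase.

For finite $R$, let $\chi({\bf q})$ be the Fourier transform of $\langle\sigma_0\sigma_{\bf r}\rangle$. The commensurate wave vectors are $(\pm4\pi/3,0)$.

**Theorem 2.** *For each fixed finite $R<0$ and small $K$, the maxima of $\chi$ lie at $(\pm q_*,0)$, modulo the reciprocal lattice, with*

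$$q_*=\frac{4\pi}3-\frac8{\sqrt3}\,\frac{|R|^3}{6+|R|}\,K^3+O(K^4).\tag{5}$$

## III. Solid-on-Solid Representations

We first fix the densities, using the usual height function [4]. Let $h$ increase by $(\sigma\sigma'+1)/2$ along ${\bf e}_0$ and ${\bf e}_1$, and by $(\sigma\sigma'-1)/2$ along ${\bf e}_2$. These increments sum to zero around each triangle, and $\sigma_{\bf r}$ equals $(-1)^{h({\bf r})}$ times a fixed sign pattern. The bonds along ${\bf e}_0-{\bf e}_1$ and ${\bf e}_0-{\bf e}_2$ cost $2K|\Delta h|$ and $2K|\Delta h-1|$ respectively.

All interactions are convex in height differences, so the potential is submodular and Lipschitz. Lammers and Tassy [16] proved that such a potential, if invariant under all lattice translations, has a strictly convex surface tension in the interior of the set of allowed slopes. Here the slope is $(\rho_0,\rho_1,\rho_2)$.

If some $\rho_j$ vanishes, the entropy is zero and $\Phi_K\le0$. On the other hand $f>0$. Indeed, start from the pattern $(+,+,-)$ and flip the spins of the first sublattice independently with small probability $p$. The entropy gained is of order $p\ln(1/p)$ and the energy cost is $O(p)$. Hence the optimal slope is interior and unique. By reflection symmetry $\rho_1=\rho_2$, and $0<\rho<1$.

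Now place a *particle* at the midpoint of every frustrated horizontal bond. That such particles interlace is classical for lozenge tilings [17]. What we need is the form of the energy.

**Lemma 1.** *The particles of two adjacent rows alternate from left to right, at successive distances $g+\frac12$ with integer gaps $g\ge0$. The number of broken second-neighbour bonds between the two rows is $\sum|g-1|$.*

*Proof.* Read the two rows as one zigzag chain $\ldots,s_j,s_{j+1},\ldots$, ordered by $x$. Triangles are consecutive triples, and second-neighbour bonds join $j$ to $j+3$. The chain consists of runs of equal spins, of length one or two.

A particle occurs at $j$ exactly when $s_{j-1}=s_{j+1}$, that is, when $s_j$ is a run of length one. Consecutive particles are separated by some number $g$ of double runs. They are therefore $2g+1$ steps apart and lie in different rows.

The bond $(j,j+3)$ is satisfied if $j+1$ and $j+2$ belong to the same run. Otherwise, inspection of $++--$, $-+-+$ and $-+--$ shows that it is broken exactly when the two runs have equal length. A gap with $g=0$ thus breaks one bond, and a gap with $g\ge1$ breaks $g-1$. ∎

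Conversely, an interlacing array determines the spins up to overall reversal.

In an ergodic equilibrium state every row has infinitely many particles in both directions. Label them by $v=(v_1,v_2)\in\mathbb Z^2$, with $v=0$ in row $0$. Increasing $v_1$ leads to the next particle to the right in the row above, and increasing $v_2$ to the next one to the right in the row below. If $X(v)$ is the horizontal position, then

$$\psi(v)=X(v)-(v_1+v_2+1)/2$$

is an integer whose increments are the gaps. By Lemma 1 the model becomes a first-neighbour solid-on-solid model on $\mathbb Z^2$, with convex potential

$$V(g)=2K|g-1|\quad(g\ge0),\qquad V(g)=\infty\quad(g<0).\tag{6}$$

Choosing the origin of labels amounts to choosing the additive constant in $h$, since we may take $h=v_1$ just to the left of particle $v$. Local changes of $\psi$ then correspond to local changes of $h$.

Given an ergodic equilibrium state $\mu$, let $m$ be the infinite measure obtained by sampling the particles from $\mu$ and summing over all origins of labels. Specifying $\psi(0)$ means requiring a particle on a given bond. Hence

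$$m=\rho\,\nu\times(\text{counting measure for }\psi(0)),\tag{7}$$

where $\nu$ is the law of the gaps seen from a typical particle.

A shift of labels combined with a lattice translation preserves $m$, so $\nu$ is stationary. It inherits ergodicity and the Gibbs property from $\mu$. The double runs in the two kinds of gap are the frustrated bonds along ${\bf e}_2$ and ${\bf e}_1$. The mean gap in both directions is therefore

$$\gamma=\frac{1-\rho}{2\rho}.\tag{8}$$

We use the following theorem of Sheffield [14, Chaps. 8 and 9].

> Consider integer heights on $\mathbb Z^2$ with a translation-invariant, convex, first-neighbour potential that diverges at $\pm\infty$. For each slope in the interior of the allowed set, exactly one ergodic gradient Gibbs measure minimises the free energy per site at that slope. This measure is extremal. Unless the slope belongs to $\mathbb Z^2$ it is *rough*, meaning that it is not the gradient of any Gibbs probability measure for the heights.

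Ref. [14] shows that all ergodic gradient Gibbs measures of finite free energy are minimisers when the potential is even or Lipschitz. Since (6) is neither, we supply this step.

**Lemma 2.** *For the potential (6), every ergodic gradient Gibbs measure $\nu$ of slope $(\gamma,\gamma)$, with $0<\gamma<\infty$, is the minimiser.*

*Proof.* Let $\nu'$ be the minimiser, with free energy $F'$ per site, and let $F$ be that of $\nu$. Call a configuration on a box of side $\ell$ *good* if it stays within $\varepsilon\ell$ of the plane $\gamma(v_1+v_2)$, once its additive constant is fixed. The ergodic theorem and the monotonicity of $\psi$ show that, under either measure, this has probability tending to one.

Take a good boundary condition, and a good configuration on an inner box at distance $2\varepsilon\ell/\gamma+1$ from the boundary. Together these data are nondecreasing in $v_1$ and $v_2$. Extend them to the frame between the boxes by taking, at each $v$, the largest datum at a point $v'\le v$.

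Since $V(g)\le2K(g+1)$ and the gaps telescope along lattice lines, the frame has energy $O(\varepsilon\ell^2)$. Summing over inner configurations typical of $\nu'$ gives

$$\ln Z\ge-\ell^2[F'+O(\varepsilon)+o(1)]$$

for every good boundary condition. For the others, bound $\ln Z$ below by minus the energy of the sampled configuration. This contributes $o(\ell^2)$ on average, because the gaps are integrable.

For a Gibbs measure, $\langle\ln Z\rangle$ is the conditional entropy of the box minus its mean energy, which is at most $-\ell^2F+o(\ell^2)$. Letting $\varepsilon\to0$ gives $F\le F'$. ∎

All ergodic equilibrium states have the same $\gamma$, hence the same $\nu$, and hence the same even averages. If $K_i\to K$, semicontinuity shows that any limit of equilibrium states at $K_i$ is an equilibrium state at $K$, so these averages are continuous. This proves part (a), apart from the bound $\rho>1/5$, which is proved independently in Sec. VI.

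## IV. Massless Phase

Suppose $\rho\ne1/3$. Since $1/5<\rho<1$, Eq. (8) gives $0<\gamma<2$ and $\gamma\ne1$. Thus $\nu$ is extremal and rough. We transfer this information to the spins, adapting ideas on log-concavity from Chap. 8 of Ref. [14].

Call a function of $\psi$ a *tail function* if it is unchanged by moving finitely many particles. Let $\Gamma_\ell$ be the conditional distribution of $\psi$ in a box of side $\ell$ about $v=0$, given $\psi$ outside it.

(1) *The position of a particle spreads out.* The function $p_\ell=\Gamma_\ell[\psi(0)=0]$ is the orthogonal projection, in $L^2(m)$, of the indicator of $\psi(0)=0$ onto functions of the exterior. These subspaces decrease with $\ell$, so $p_\ell$ converges in $L^2(m)$ to a tail function $p$.

If $p\ne0$, then $p^2m$ can be normalised to a Gibbs probability measure. Its gradient law is absolutely continuous with respect to $\nu$, and so equals $\nu$ by extremality. This contradicts roughness. Hence $\|p_\ell\|^2=\rho\langle\sum_k\Gamma_\ell[\psi(0)=k]^2\rangle_\nu\to0$, and

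$$\delta_\ell\equiv\big\langle\max_k\Gamma_\ell[\psi(0)=k]\big\rangle_\nu\to0.\tag{9}$$

(2) *Bounded tail functions are constant.* Fix a pattern $\eta$ on a finite window containing $0$. Let $a_k$ be the $\Gamma_\ell$-probability that $\psi=\eta+k$ on the window.

For $k\le l-2$, take a configuration counted by $a_k$ and raise it by one everywhere, and take another counted by $a_l$. Their pointwise minimum is counted by $a_{k+1}$. Their maximum, lowered by one, is counted by $a_{l-1}$. Since $V$ is convex, the four-functions theorem [18] gives $a_ka_l\le a_{k+1}a_{l-1}$. The sequence is therefore unimodal, and $\sum_k|a_k-a_{k+1}|=2\max_ka_k$.

For a tail function $G$ with $|G|\le1$, conditioning on the exterior and using (7) gives

$$\Big|\int G\,\big({\bf 1}_{\psi=\eta}-{\bf 1}_{\psi=\eta+1}\big)\,dm\Big|\le2\rho\,\delta_\ell\to0.$$

As $\eta$ is arbitrary and $m$ is invariant under $\psi\to\psi+1$, we obtain $G(\psi+1)=G(\psi)$ almost everywhere. So $G$ depends only on the gaps, and is constant by extremality.

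(3) *The spin state is pure.* The spins are functions of $\psi$, and moving finitely many particles changes finitely many spins. The image of $m$ has the same null sets as $\bar\mu$, the average of $\mu$ and its spin reversal. By step (2), $\bar\mu$ is trivial at infinity. Thus it is an extremal Gibbs state, and its truncated correlations tend to zero.

By part (a), every equilibrium state is bounded above by $2\bar\mu$, so it equals $\bar\mu$. In particular $\langle\sigma\rangle=0$ and $\langle\sigma_0\sigma_{\bf r}\rangle\to0$.

(4) *Correlations decay slowly.* Repeat the projection of step (1) for $h(0)$, using boxes of the triangular lattice. The limit is a square-integrable tail function. It vanishes by step (2), because $m$ is infinite. So (9) also holds for $h(0)$, and

$$\max_j{\rm Prob}[h({\bf r})-h(0)=j]\to0.$$

The variance of $h({\bf r})-h(0)$ is therefore unbounded.

Suppose the sum in (3) were finite. Use ${\bf e}_1,{\bf e}_2$ as coordinates. By reflection symmetry, the increments of $h$ in both directions have continuous spectral densities, $\hat C_1(k)$ and $\hat C_2(k)$. With $d_j=|e^{ik_j}-1|^2$, the fact that they form a gradient gives $d_2\hat C_1=d_1\hat C_2$. Approaching the origin along each axis shows that $\hat C_1(0)=\hat C_2(0)=0$. Consequently

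$$\begin{aligned}
{\rm Var}[h({\bf r})-h(0)]&=\int\frac{d^2k}{(2\pi)^2}\,|e^{ik\cdot{\bf r}}-1|^2\,\frac{\hat C_1+\hat C_2}{d_1+d_2}\\
&\le{\rm const}\sum_{\bf y}|C({\bf y})|\int d^2k\,\frac{1-\cos k\cdot{\bf y}}{d_1+d_2}.
\end{aligned}$$

The last integral is $O(\ln(2+|{\bf y}|))$, so the variance would be bounded. This contradiction proves (b).

## V. Bethe Ansatz

The free energy gained by the shift (4) is of order $K^2$. First-order perturbation theory alone therefore cannot establish it. We compare instead with a solvable model whose interaction differs from ours by a local term of order $K^2$.

Let $Z(N,L,M)$ be the partition function on a torus of $M$ rows and $L$ sites per row, with $N$ particles per row and $\psi$ periodic in the vertical direction. If $\mu$ is ergodic, with $\rho_1=\rho_2$ and $0<\rho<1$, then

$$\Phi_K(\mu)\le\liminf\frac{\ln Z(N,L,M)}{LM}\tag{10}$$

as $M=L\to\infty$ through even values, with $N/L\to\rho$. The reason is the usual one [16,19]: a typical height function stays within $o(L)$ of a plane of interior slope, and can be made periodic by changing it in a frame of width $o(L)$. Conversely, the limiting value of $\ln Z$ per site on tori or cylinders is at most $f$. Both statements remain true if a local even interaction is added.

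The $n=L-N$ unfrustrated horizontal bonds of each row form the nonintersecting domain walls of Ref. [10]. Each double run of Lemma 1 is one step of a wall. Two adjacent double runs are two walls at unit distance moving in parallel. Using

$$|g-1|=2\max(g-1,0)-(g-1),\qquad\sum(g-1)=L-3N,$$

we see that the weight of one pair of rows is $e^{2K(L-3N)}$, times a factor $w$ for each such parallel pair.

We now insert an extra factor $1-s^2$ whenever two walls at unit distance separate. The functional (2) becomes

$$\tilde\Phi_K=\Phi_K-\lambda\,\omega,\qquad\lambda=-\ln(1-s^2)=O(K^2),\tag{11}$$

where $\omega$ is the density of separations. The modified model is solved by a determinant of the kind known for exclusion processes with generalised update [20]. We give the derivation.

Use a moving frame in which each wall stays ($A$) or steps to the right ($B$), and omit the factor $e^{2K(L-3N)}$. A word in $A,B$ acts on successive arguments of a function $\Psi(x_1,\ldots,x_n)$, with $A$ the identity and $B$ the unit shift. On a maximal block of $l$ adjacent walls, the transfer matrix acts as $w^{l-1}G_l$, where

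$$G_l=A^l+B^l+(1+s)\sum_{j=1}^{l-1}A^jB^{l-j}.$$

Take

$$\Psi=\det\big[r_j^{\,i}z_j^{x_i}\big]_{i,j=1}^n,\qquad r_j=\frac{1+s/z_j}{1+sz_j}.\tag{12}$$

Put $Q=B+sA$, $P=A+sB$ and $Y=A+B=(P+Q)/(1+s)$. If $x_{i+1}=x_i+1$, applying $Q$ to wall $i$ and $P$ to wall $i+1$ makes two rows of the determinant equal. Within a block we may therefore set $QP=0$.

We claim that then $w^{l-1}G_l=Y^l$. This is clear for $l=1$, and $Y^2-wG_2=QP$. For $l\ge3$, direct substitution gives

$$G_l=AG_{l-1}+G_{l-1}B-AG_{l-2}B.$$

The sequence $Y^l/w^{l-1}$ obeys the same recursion, since

$$(Y-wA)Y^{l-2}(Y-wB)=QY^{l-2}P=0.$$

Here we used that every word in $P,Q$ beginning with $Q$ and ending with $P$ contains $QP$. The claim follows, so $\Psi$ has eigenvalue $\Lambda=\prod_j(1+z_j)$.

The periodicity condition $\Psi(x_2,\ldots,x_n,x_1+L)=\Psi(x_1,\ldots,x_n)$ holds if $r_j^nz_j^L=(-1)^{n-1}$ and $\prod_jr_j=1$. Write $z_j=e^{ik_j}$, $q=n/L$ and $\theta(k)=\arg(1+se^{ik})$. Both conditions are met by the solutions of

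$$k_j-2q\,\theta(k_j)=\frac{2\pi}L\Big(j-\frac{n+1}2\Big).\tag{13}$$

Since $\theta'\le s/(1+s)<1/2$, the left side is an increasing bijection of $[-\pi,\pi]$. The roots are thus real, symmetric about zero and analytic in $s$, and $\Lambda=\prod_j2\cos(k_j/2)$.

At $s=0$, $\Psi$ is a Vandermonde determinant of constant phase, so $\Lambda$ is the largest eigenvalue. By analyticity $\Psi$ can vanish identically only at isolated $s$, so $\Lambda$ is an eigenvalue for all $0\le s<1$. The transfer matrix is nonnegative and irreducible, and its largest eigenvalue is always simple. By continuity, that eigenvalue remains $\Lambda$.

The modified model at density $\rho=1-q$ therefore has

$$\tilde f(\rho,K)=2K(1-3\rho)+\int_{-\pi q}^{\pi q}\frac{dp}{2\pi}\ln\Big[2\cos\frac{k(p)}2\Big],\tag{14}$$

where $k(p)$ solves $k-2q\theta(k)=p$. This function is analytic near $(1/3,0)$. Inserting $k=p+8qK\sin p+O(K^2)$ gives $\tilde f=S_0(\rho)-2Kb_0(\rho)+O(K^2)$, with

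$$S_0(\rho)=\int_{-\pi q}^{\pi q}\frac{dp}{2\pi}\ln\Big[2\cos\frac p2\Big],\qquad b_0(\rho)=1-\rho+2\rho^2-\frac2\pi(1-\rho)\sin\pi\rho.\tag{15}$$

At $\rho=1/3$ we have

$$S_0'=0,\qquad S_0''=-\frac{\sqrt3\,\pi}2,\qquad b_0'=\frac{\sqrt3}\pi-\frac13.$$

As a check, $S_*\equiv S_0(1/3)=0.32307$ is Wannier's entropy, and $1-b_0(1/3)=1/9+2/(\sqrt3\pi)$ is the known second-neighbour correlation [3].

By the implicit function theorem, $\tilde f$ has a nondegenerate local maximum at

$$\tilde\rho=\frac13+\frac{2b_0'}{S_0''}K+O(K^2),$$

which agrees with the right side of (4).

Finally, let $\mu_K$ be an ergodic equilibrium state and let $\tilde\mu_K$ maximise $\tilde\Phi_K$. As $K\to0$, every limit point of either family maximises the entropy. The even averages of such a state are unique [14,19]. Hence $\rho(K)\to1/3$ and $\omega(\mu_K)-\omega(\tilde\mu_K)\to0$. Equation (10) and its converse, applied to the modified model, give

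$$\begin{aligned}
\tilde f(\rho(K),K)&\ge\Phi_K(\mu_K)-\lambda\omega(\mu_K)\\
&\ge\Phi_K(\tilde\mu_K)-\lambda\omega(\mu_K)\\
&=\tilde\Phi_K(\tilde\mu_K)-o(K^2)\ \ge\ \tilde f(\tilde\rho,K)-o(K^2).
\end{aligned}$$

Nondegeneracy of the maximum implies $\rho(K)-\tilde\rho=o(K)$. This proves (c).

## VI. Bounds on the Density

**Lower bound.** Describe a row by its $N$ particle spacings. The weight between two rows can also be written as

$$e^{-2K(L-3N)}\prod_{i=1}^{2N}\big(w+s\,{\bf 1}_{g_i\ge1}\big).$$

Expand the product. In a term where $a$ specified gaps must be positive, shorten each of them by one. That term becomes the $K=0$ transfer matrix of a ring of $L-a$ sites, padded with zeros.

The positive Vandermonde vector is both a left and a right eigenvector of this matrix, so its norm is the eigenvalue $\Lambda$ at $s=0$. Keeping only the factors larger than one in $\Lambda$, and comparing a Riemann sum with its integral, bounds the norm by ${\rm const}\times e^{S_*(L-a)}$. The triangle inequality and (10) now yield

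$$f(K)\le S_*-2K(1-3\rho)+2\rho\ln\big(w+se^{-S_*}\big).\tag{16}$$

Jensen's inequality gives $\ln(w+se^{-S_*})\ge-4K(1-e^{-S_*})$, and $e^{-S_*}=0.72393$. The right side of (16) therefore increases with $\rho$. If $\rho\le1/5$, then

$$f(K)\le U(K)\equiv S_*-\tfrac45K+\tfrac25\ln\big(w+se^{-S_*}\big).$$

The function $U$ is convex and decreasing, with $U(0)=S_*$ and $U(0.3)<-0.002$.

On the other hand, $f$ is convex, $f(0)=S_*$ and $f\ge\tilde f(1/3,K)$. Hence

$$f(K)\ge S_*-2Kb_0(1/3)\ge S_*-1.043K.$$

This line is positive at $K=0.3$, so by convexity it lies strictly above $U$ on $(0,0.3]$. For $K\ge0.3$ we have $U<0<f$. Thus $\rho>1/5$ for every $K>0$, which completes (a).

**Lock-in.** Put $\phi=\psi-v_1-v_2$. The energy is $2K\sum|\nabla\phi|$, with the constraint $\nabla\phi\ge-1$. On the torus, $\phi$ increases by $D=L-3N$ over one horizontal period. Assume $\tau\equiv2K-\ln3>0$.

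Unroll the torus horizontally. If $D\ne0$, each half-integer level of $\phi$ has a simple contour on the dual lattice that separates the far left from the far right. Choose these contours periodically, so that there are $|D|$ of them per period. Each has length at least $M$, because it crosses the zigzag of bonds between every pair of adjacent rows.

Remove the unit step across every chosen contour. Each gradient moves towards zero without changing sign, so the constraint is preserved. The energy drops by $2K$ times the total length, and the new configuration has $D=0$. The old one can be recovered from the new one and the contours. There are at most $2N\,3^j$ contours of length $j$ modulo the period, and so

$$Z(N,L,M)\le L\Big[\frac{2Ne^{-\tau M}}{1-e^{-\tau}}\Big]^{|D|}Z(N,3N,M).$$

Let $f_c$ be the upper limit of $\ln Z(N,3N,M)/(3NM)$, so that $0\le f_c\le f$. By (10),

$$f\le3\rho f_c-|1-3\rho|\,\tau\le f-|1-3\rho|\,(\tau-f_c).\tag{17}$$

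To bound $f_c$, sum over the rows in succession, discarding the weights that close the torus. Each new particle has two bonds to the preceding row. By the Schwarz inequality it contributes at most

$$\sum_{j\ge-1}w^{|j|}=w+\frac1{1-w}.$$

Thus $f_c\le\frac13\ln[w+1/(1-w)]$. For $K\ge0.6$ this gives $f_c<0.06$, while $\tau>0.10$. Equation (17) then forces $\rho=1/3$.

**Order.** Impose $\phi=0$ outside a box. Removing the step across a closed contour again preserves the constraint. The Peierls argument therefore gives ${\rm Prob}(|\phi(v)|\ge k)\le\delta^k$, uniformly in the box, with $\delta\to0$ as $K\to\infty$.

Averaging over translations and taking a limit produces a stationary Gibbs measure for $\phi$. Its ergodic components have $\gamma=1$, so its gradient law is $\nu$ by Lemma 2. Hence $\phi$ takes a common value at $(0,0)$, $(1,1)$, $(j,j)$ and $(j+1,j+1)$ with $\nu$-probability at least $1-4\delta$.

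In that event the three spins between the first two particles repeat at distance $3j$, because the $3j$ intervening bonds include exactly $2j$ sign changes. Since $\rho=1/3$, such spins make up a fraction at least $1-4\delta$ of all sites. Thus $\langle\sigma_{(0,0)}\sigma_{(3j,0)}\rangle\ge1-8\delta$, proving (d).

## VII. High-Temperature Series

Let $R$ be finite and let $J({\bf r})$ denote the reduced couplings in (1). For small $K$, the high-temperature expansion converges and $\chi$ is analytic in ${\bf q}$ and $K$.

In the linked-cluster expansion [21], the off-diagonal part of $1/\chi$ consists of the bare bond and of graphs that cannot be cut at a single line. By spin-reversal symmetry, these graphs connect their two ends by at least three edge-disjoint paths. Through fourth order the path lengths are $(1,1,1)$ or $(1,1,2)$. The fourth cumulant of a spin is $-2$, so

$$\frac1{\chi({\bf q})}={\rm const}-\sum_{\bf r}J_{\rm eff}({\bf r})e^{i{\bf q}\cdot{\bf r}}+O(K^5),\qquad J_{\rm eff}=J+\tfrac23J^3+2J^2\,(J*J).\tag{18}$$

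Powers here are pointwise, and $*$ denotes convolution.

A horizontal first-neighbour bond is spanned by four paths made of one first-neighbour and one second-neighbour step. A slanted bond is spanned by only two. The effective horizontal and slanted couplings thus satisfy

$$J_h-J_s=4K_{nn}^3K.$$

At leading order the sum in (18) has nondegenerate maxima exactly at $(\pm4\pi/3,0)$. Reflection symmetry keeps the maxima on the horizontal axis, where the sum equals

$$2J_h\cos q+4J_s\cos(q/2)+4J_2\cos(3q/2),\qquad J_2=K+O(K^3).$$

At $q=4\pi/3$ its first derivative is $\sqrt3(J_h-J_s)$, and its second derivative is $\frac32K_{nn}-9K+O(K^3)$. The implicit function theorem gives (5) and proves Theorem 2.

## VIII. Discussion and Conclusions

In the limit $R=-\infty$, the massless phase sought in Ref. [9] exists. It occupies every coupling at which $\rho\ne1/3$, with no assumption that $K$ is small, and the lock-in to $\rho=1/3$ is continuous.

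The phase is incommensurate, as proposed on approximate grounds in Ref. [8]. The sine-Gordon description of Ref. [11] has no term linear in the height gradient and so requires $\rho=1/3$. Equation (4) shows that such a term is present. It is forbidden by threefold rotation symmetry in the isotropic model, but the missing bonds break that symmetry. Theorem 2 shows that the shift of the wave vector persists at high temperature for every finite $R<0$.

A rough estimate suggests why strip calculations missed this. With periodic spins, $N$ changes in steps of two, so the sector $N=L/3$ should dominate until $L|\rho-1/3|$ is about one. At $K=0.2$ the linear term of (4) puts this at $L\approx30$, beyond the widths used in Refs. [9,11].

Several questions remain open. We have not proved that the massless phase survives at finite $R$, where triangles of three equal spins act as dislocations. We have not obtained the decay exponents, nor a power-law upper bound on correlations. Nor have we shown that the incommensurate couplings form a single interval, or excluded a range of massless states with $\rho=1/3$.

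Standard arguments for chiral models [22] lead us to expect a single incommensurate phase, which locks in through a Pokrovsky–Talapov transition. If so, the clock-model value $\eta=1/9$ should not be used to locate the low-temperature boundary. This would bear out the doubt about that criterion expressed in Ref. [9].
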